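\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand*{\pt}{\mathrm{pt}}
\newcommand*{\Type}{\mathrm{Type}}
\newcommand*{\GType}{\mathrm{GType}}
\newcommand*{\north}{\mathsf{north}}
\newcommand*{\south}{\mathsf{south}}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\ev}{ev}
\DeclarePairedDelimiter\trunc{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Stabilization of Higher Groups\\ by Change of Basepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof in homotopy type theory of the stabilization
  theorem of Buchholtz, van Doorn and Rijke: for $k\ge n+2$, the
  truncated suspension is an equivalence from $k$-tuply to
  $(k+1)$-tuply groupal $n$-groupoids. The proof comes down to the fact
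  that one map, given by moving the basepoint, is constant because its
  domain is $(k-1)$-connected and its codomain is an $(n+1)$-type. It
  uses neither the Freudenthal suspension theorem, nor wedge
  connectivity, nor a type of torsors.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The stabilization hypothesis of Baez and Dolan~\cite{BD} predicts that
the notion of a $k$-tuply monoidal $n$-category stops changing once
$k\ge n+2$. For higher groups this is a statement about pointed spaces,
since a $k$-tuply groupal $n$-groupoid is presented by its $k$-fold
delooping, a pointed $(k-1)$-connected $(n+k)$-type. Buchholtz, van
Doorn and Rijke proved it in this form in homotopy type theory
(HoTT)~\cite[Theorem~6]{BDR}, using the Freudenthal suspension theorem,
the wedge connectivity lemma and descent for pushouts.

The simplest proof we know of is due to W\"arn~\cite{Warn}. He deloops
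types by means of a type of torsors, deloops maps by a second
construction, and then identifies the type of torsors with the truncated
suspension.

In this paper we show that both constructions can be dispensed with. Let
$X$ be a pointed $(k-1)$-connected $(n+k)$-type, and let $SX$ be its
$(n+k+1)$-truncated suspension. Every point $x:X$, taken as the
basepoint, gives a unit map $(X,x)\to_\pt\Omega SX$. Higher groups
equipped with a pointed map to $\Omega SX$ form an $(n+1)$-type. So as
soon as $k-1\ge n+1$, the pair consisting of $(X,x)$ and its unit map is
independent of $x$. Unfolding this statement gives all the data needed to
invert the unit map.

We owe several ingredients to earlier work. The truncation estimates of
Section~\ref{sec:higher-groups} are essentially those of
\cite[Lemma~8.6.1]{Book} and \cite[\S4.1]{BDR}, and we prove them again
here. That $(X,\pt)\simeq_\pt(X,x)$ in the stable range, for reasons of
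connectivity alone, is central to \cite[\S2]{Warn}; see also
\cite{BCFR}. We invert the unit by the encode-decode method~\cite{LS},
with the same kind of type family as in Lumsdaine's proof of the
truncated form of Freudenthal's theorem (see~\cite{Wiki}) and in the work
of Licata and Finster~\cite{LF} and of Ljungstr\"om and
M\"ortberg~\cite{LM} on Eilenberg--MacLane spaces. Our contribution is to
change the basepoint \emph{over} $\Omega SX$, which supplies the input to
that method in a single step. We compare the proofs in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:preliminaries}

Our setting is that of the HoTT book~\cite{Book}, with the notation
of~\cite{BDR}. Thus $(a:A)\to B(a)$ and $(a:A)\times B(a)$ are dependent
function and pair types, $\pt$ is the basepoint of a pointed type, and
$A\to_\pt B$ is the type of pointed maps. We write $p\cdot q$ for
concatenation of paths, $1$ for a constant path, and $q_*$ for transport
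along $q$. A map is \emph{$j$-truncated} if its fibers are $j$-types.

Besides univalence and the rules for transport, we use the following
basic facts.
\begin{enumerate}[label=(\alph*)]
\item\label{it:closure} The $j$-types are closed under dependent pair and
  function types, and under subtypes if $j\ge-1$. Every $j$-type is a
  $(j+1)$-type, and the universe $\Type^{\le j}$ of $j$-types is a
  $(j+1)$-type \cite[\S7.1]{Book}.
\item\label{it:ap} A map $f$ is $(j+1)$-truncated if and only if all the
  maps $\ap_f:(a=a')\to(f(a)=f(a'))$ are $j$-truncated
  \cite[Lemma~7.6.2]{Book}.
\item\label{it:conn} If $A$ is pointed and $j$-connected, $j\ge-1$, and
  $B$ is a family of $(j-1)$-types over $A$, then evaluation at the
  basepoint,
  \[
    \ev:\bigl((a:A)\to B(a)\bigr)\to B(\pt),
  \]
  is an equivalence \cite[Lemmas~7.5.7 and~7.5.11]{Book}. In particular,
  a map $f$ from $A$ to a $j$-type is \emph{constant}: there is a
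  function $(a:A)\to f(\pt)=f(a)$.
\item\label{it:emb} A surjective embedding is an equivalence
  \cite[Theorem~4.6.3]{Book}.
\end{enumerate}

The truncated suspension $P:=\trunc{\Sigma X}_j$ has points $\north$ and
$\south$, the first being its basepoint, and meridians
$\ell(x):\north=\south$ for $x:X$. The induction principles of
suspension and truncation \cite[\S6.5 and Theorem~7.3.2]{Book} combine as
follows. If $Q$ is a family of $j$-types over $P$, then points
$u:Q(\north)$ and $v:Q(\south)$, with paths $\ell(x)_*u=v$ for all $x$,
give a section of $Q$ with values $u$ and $v$ at the poles. Likewise,
points $u,v$ of a $j$-type $Z$ and a map $h:X\to(u=v)$ give $g:P\to Z$
with values $u$ and $v$ at the poles and $\ap_g(\ell(x))=h(x)$.

\section{Higher groups}
\label{sec:higher-groups}

For natural numbers $n$ and $k$, let $(n,k)\GType$ be the type of
pointed $(k-1)$-connected $(n+k)$-types. An element $X$ presents the
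$k$-tuply groupal $n$-groupoid with carrier $G=\Omega^kX$. (The
definition in \cite{BDR} also records $G$ and an equivalence
$G\simeq_\pt\Omega^kX$. These form a contractible pair, so we omit them.)
We call $G$ an \emph{infinite loop space} if there are
$B^iG:(n,i)\GType$ for all $i\ge0$, with $B^0G=G$ and
$B^iG\simeq_\pt\Omega B^{i+1}G$.

We need to know how truncated the type of higher groups is.

\begin{lemma}\label{lem:ev}
  Let $A$ be pointed and $(k-1)$-connected, let $j\ge-2$, and let $B$ be
  a family of $(j+k)$-types over $A$. Then
  $\ev:\bigl((a:A)\to B(a)\bigr)\to B(\pt)$ is $j$-truncated.
\end{lemma}
\begin{proof}
  We induct on $j$. The case $j=-2$ is \ref{it:conn}. Suppose $B$ is a
  family of $(j+1+k)$-types, and let $s,s'$ be sections. Function
  extensionality identifies $\ap_{\ev}:(s=s')\to(s(\pt)=s'(\pt))$ with
  the evaluation map of the family of $(j+k)$-types
  $a\mapsto(s(a)=s'(a))$. This map is $j$-truncated by induction, so
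  $\ev$ is $(j+1)$-truncated by \ref{it:ap}.
\end{proof}

\begin{lemma}\label{lem:over}
  For every pointed $(n+k)$-type $Y$, the type
  \[
    \mathcal K(Y):=\bigl(A:(n,k)\GType\bigr)\times(A\to_\pt Y)
  \]
  is an $(n+1)$-type.
\end{lemma}
\begin{proof}
  For $A:(n,k)\GType$, the type $A\to_\pt Y$ is a fiber of
  $\ev:(A\to Y)\to Y$, so it is an $n$-type by Lemma~\ref{lem:ev}. The
  same holds with any $A':(n,k)\GType$ in place of $Y$. By univalence,
  $A=A'$ is equivalent to the subtype of $A\to_\pt A'$ consisting of the
  equivalences, and so is an $n$-type too. Hence $(n,k)\GType$ is an
  $(n+1)$-type, and the claim follows from \ref{it:closure}.
\end{proof}

\section{Stabilization}
\label{sec:stabilization}

The theorem concerns the following two maps.
\begin{description}
\item[forgetting] $F:(n,k+1)\GType\to(n,k)\GType$,\\
  $Z\mapsto\Omega Z$
\item[stabilization] $S:(n,k)\GType\to(n,k+1)\GType$,\\
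  $X\mapsto\trunc{\Sigma X}_{n+k+1}$
\end{description}
They are well defined because looping lowers the connectivity and the
truncation level by one, suspension raises connectivity by one
\cite[Theorem~8.2.1]{Book}, and truncation preserves connectivity.

The main step is to show that, in the stable range, the paths between the
poles of $SX$ are exactly the meridians.

\begin{proposition}\label{prop:merid}
  If $k\ge n+2$ and $X:(n,k)\GType$, then
  $\ell:X\to(\north=_{SX}\south)$ is an equivalence.
\end{proposition}
\begin{proof}
  For $x:X$, define $\eta_x:X\to\Omega SX$ by
  \[
    \eta_x(y):=\ell(y)\cdot\ell(x)^{-1}.
  \]
  Since $\eta_x(x)=1$, this is a pointed map out of $(X,x)$, which is
  again an element of $(n,k)\GType$. As $\Omega SX$ is an $(n+k)$-type,
  we obtain a map
  \[
    X\to\mathcal K(\Omega SX),\qquad x\mapsto\bigl((X,x),\eta_x\bigr).
  \]
  Its domain is $(k-1)$-connected, its codomain is an $(n+1)$-type by
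  Lemma~\ref{lem:over}, and $n+1\le k-1$. So it is constant by
  \ref{it:conn}.

  By path induction, any identification $((A,a),f)=((A',a'),f')$ in
  $\mathcal K(\Omega SX)$ gives an equivalence $t:A\simeq A'$ with
  $t(a)=a'$ and $f'\circ t\sim f$. Thus for each $x:X$ we have an
  equivalence $t_x:X\simeq X$ with $t_x(\pt)=x$ and
  $\eta_x\circ t_x\sim\eta_\pt$. Concatenating the last homotopy with
  $\ell(x)$, we get, for all $y:X$,
  \begin{equation}\label{eq:t}
    \ell(t_x(y))=\eta_\pt(y)\cdot\ell(x).
  \end{equation}

  Since $\Type^{\le n+k}$ is an $(n+k+1)$-type, univalence gives a family
  $C:SX\to\Type^{\le n+k}$ with fiber $X$ at both poles, in which
  transport along $\ell(x)$ is $t_x$. We define maps
  \[
    d_p:C(p)\to(\north=p)
  \]
  by induction on $p:SX$, which is allowed because these function types
  are $(n+k)$-types. At the poles we take $d_\north:=\eta_\pt$ and
  $d_\south:=\ell$. Over $\ell(x)$ we must show that
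  $d_\north(y)\cdot\ell(x)=d_\south(\ell(x)_*y)$ for all $y:X$
  \cite[Lemmas~2.9.6 and~2.11.2]{Book}, and this is \eqref{eq:t}.

  In the other direction, define $e_p:(\north=p)\to C(p)$ by
  $e_p(q):=q_*\pt$. Then $d_p(e_p(q))=q$ by path induction, since
  $\eta_\pt(\pt)=1$. At $p=\south$ this says that $e_\south$ is a section
  of $\ell$. It is also a retraction, because
  $e_\south(\ell(x))=t_x(\pt)=x$.
\end{proof}

\begin{theorem}[Stabilization]\label{thm:stabilization}
  For $k\ge n+2$, the map $S:(n,k)\GType\to(n,k+1)\GType$ is an
  equivalence with inverse $F$, and the carrier of every element of
  $(n,k)\GType$ is an infinite loop space.
\end{theorem}
\begin{proof}
  Let $X:(n,k)\GType$. The pointed map $\eta_\pt:X\to_\pt FSX$ is $\ell$
  followed by concatenation with $\ell(\pt)^{-1}$, so it is an
  equivalence by Proposition~\ref{prop:merid}.

  Let $Z:(n,k+1)\GType$. Define $\varepsilon:SFZ\to_\pt Z$ by sending
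  both poles to $\pt$, with $\ap_\varepsilon(\ell(q))=q$ for
  $q:\Omega Z$. Here $\ell$ is an equivalence by
  Proposition~\ref{prop:merid} for $FZ$. Therefore
  \[
    \ap_\varepsilon:(p=p')\to(\varepsilon(p)=\varepsilon(p'))
  \]
  is an equivalence when $p$ is $\north$ and $p'$ is $\south$. Being an
  equivalence is a proposition and $SFZ$ is connected, so the same holds
  for all $p$ and $p'$; that is, $\varepsilon$ is an embedding. It is
  surjective because it is pointed and $Z$ is connected. By \ref{it:emb}
  it is an equivalence.

  Univalence now gives $FSX=X$ and $SFZ=Z$, which proves the first
  claim. For the second, put $B^iG:=\Omega^{k-i}X$ for $i\le k$, and
  $B^{i+1}G:=S(B^iG)$ for $i\ge k$. In the latter case $i\ge n+2$, so
  $\eta_\pt$ is a pointed equivalence $B^iG\simeq_\pt\Omega B^{i+1}G$.
\end{proof}

The maps $\eta_\pt$ and $\varepsilon$ are the unit and counit of the
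adjunction $S\dashv F$. So the proof also shows that this adjunction is
an adjoint equivalence in the stable range.

\section{Conclusion}
\label{sec:conclusion}

We have derived the stabilization theorem from a truncation estimate, one
constant map and one type family. The hypothesis $k\ge n+2$ enters at a
single point, where the connectivity of $X$ has to reach the truncation
level of $\mathcal K(\Omega SX)$. It remains to say what has been saved.

In \cite{BDR} the unit and the counit need separate connectivity
theorems: Freudenthal's theorem for the unit, and wedge connectivity
together with a pullback square obtained by descent for the counit. Here
both come from Proposition~\ref{prop:merid}.

Earlier encode-decode arguments start from a multiplication on $X$, which
is either given or constructed by extension from $X\vee X$ to
$X\times X$. They then check that translations are invertible and prove a
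form of \eqref{eq:t}. In Lumsdaine's argument the last step takes a
second extension from the wedge, with a compatibility between paths of
paths to be verified at the basepoint. Here the maps $t_x$, their
invertibility, the unit law and \eqref{eq:t} are all read off from one
identification in $\mathcal K(\Omega SX)$, and there is no such
compatibility to verify.

W\"arn's proof uses Lemma~\ref{lem:ev} as well. To reach
Theorem~\ref{thm:stabilization} it must in addition show that the type of
pointed torsors is contractible, that the type of torsors is the unique
delooping, and that this type is small, which takes the replacement
principle or a further assumption \cite[\S2]{Warn}. It must then analyze
the deloopings of a map \cite[\S3]{Warn} and use the result to recognize
the truncated suspension \cite[\S4.2]{Warn}.
Section~\ref{sec:stabilization} takes the place of all these steps. No
question of size arises, since the large type $\mathcal K(\Omega SX)$
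serves only as the codomain of a constant map. W\"arn's method keeps
advantages for other purposes: it produces deloopings without
suspensions, and it gives information one dimension beyond the stable
range.

The proof given here has not been checked in a proof assistant.

\begin{thebibliography}{99}

\bibitem{BD}
J.~C. Baez and J.~Dolan.
Higher-dimensional algebra and topological quantum field theory.
\emph{J. Math. Phys.} 36 (1995), 6073--6105.

\bibitem{BCFR}
U.~Buchholtz, J.~D. Christensen, J.~G.~T. Flaten and E.~Rijke.
Central H-spaces and banded types.
arXiv:2301.02636.

\bibitem{BDR}
U.~Buchholtz, F.~van Doorn and E.~Rijke.
Higher groups in homotopy type theory.
In \emph{LICS 2018}. arXiv:1802.04315.

\bibitem{Wiki}
Homotopy Type Theory wiki.
Formalized homotopy theory, revision 11, entries on the Freudenthal
suspension theorem (proof by P.~LeF. Lumsdaine, formalized by
D.~R. Licata).
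\url{https://ncatlab.org/homotopytypetheory}.

\bibitem{LF}
D.~R. Licata and E.~Finster.
Eilenberg-MacLane spaces in homotopy type theory.
In \emph{CSL-LICS 2014}.

\bibitem{LS}
D.~R. Licata and M.~Shulman.
Calculating the fundamental group of the circle in homotopy type theory.
In \emph{LICS 2013}.

\bibitem{LM}
A.~Ljungstr\"om and A.~M\"ortberg.
Computational synthetic cohomology theory in homotopy type theory.
arXiv:2401.16336.

\bibitem{Book}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{Warn}
D.~W\"arn.
Eilenberg--MacLane spaces and stabilisation in homotopy type theory.
\emph{J. Homotopy Relat. Struct.} 18 (2023). arXiv:2301.03685.

\end{thebibliography}
\end{document}
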